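\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}

\title{Asymptotically optimal families of completely independent spanning trees in the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

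\maketitle

\begin{abstract}
Spanning trees of a graph are completely independent if no two of them share an edge or a non-leaf vertex. The hypercube \(Q_n\) has at most \(\lfloor n/2\rfloor\) such trees. Randall Shaw \cite{shaw} constructed \((\frac1{12}+o(1))n\) of them, with diameter \((2+o(1))n\), and asked for the best constant. We show that it is \(\frac12\). In fact, we find \(n/2-O(n^{80/99})\) completely independent spanning trees in \(Q_n\), each of diameter exactly \(2n-1\), which is the least possible. When \(n\) is a power of two, a different construction gives exactly \(n/2\) trees. We also extend the asymptotic construction to the Cartesian powers of every non-trivial connected graph.
\end{abstract}

\section{Introduction}

A family of spanning trees of a graph \(G\) is \emph{completely independent} if no edge lies in two of the trees and, for all vertices \(u\) and \(v\), the paths from \(u\) to \(v\) in different trees have only their endpoints in common. Such a family gives disjoint routes between all pairs of nodes of a network at once, and the diameters of the trees bound the lengths of these routes.

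The \emph{hypercube} \(Q_n\) is the graph on \(\F_2^n\) in which each \(\bu\) is joined to \(\bu+\be_1,\dots,\bu+\be_n\), where the \(\be_i\) are the standard basis vectors. For \(n\geq2\), let \(f(n)\) be the largest number of completely independent spanning trees in \(Q_n\). Each tree takes \(2^n-1\) of the \(n2^{n-1}\) edges, so
\begin{equation}\label{eq:upper}
f(n)\leq\lfloor n/2\rfloor.
\end{equation}
Also, every vertex is at distance \(n\) from its antipode. So every spanning tree of \(Q_n\) has radius at least \(n\), and hence diameter at least \(2n-1\).

Pai and Chang \cite{paichang} showed that \(f(n)\geq2\) for \(n\geq4\), and Barabde, Mane and Kandekar \cite{bmk} showed that \(f(n)\geq3\) for \(n\geq7\). The best general bound we know of is due to Randall Shaw \cite{shaw}, who found \(2^k\) trees of diameter \(2n+O(k)\) whenever \(n\geq6\cdot2^k+k+4\). This gives \((\frac1{12}+o(1))n\) trees for all \(n\), and \((\frac16+o(1))n\) for the most favourable \(n\). Our main result is asymptotically optimal in the number of trees, and exactly optimal in their diameter.

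\begin{theorem}\label{thm:main}
The hypercube \(Q_n\) has \(n/2-O(n^{80/99})\) completely independent spanning trees, each of diameter exactly \(2n-1\).
\end{theorem}

In particular, \(f(n)/n\to\frac12\). Randall Shaw \cite[Questions 7.1 and 7.2]{shaw} asked for the best constant, and whether \(f(n)/n\) converges, both with and without the requirement that the diameters be \((2+o(1))n\). Theorem \ref{thm:main} answers all of these questions.

Next we ask when \eqref{eq:upper} is attained. For even \(n\), a counting argument of Barabde, Mane and Kandekar \cite{bmk} rules this out unless \(n\) is a power of two or \(n\) divides \(2^n-2\). Even numbers \(n>2\) of the second kind are called \emph{even pseudoprimes}, and the smallest is \(161038\). Both exceptional cases were left open in \cite{bmk}, and we settle the first.

\begin{theorem}\label{thm:exact}
If \(n\geq4\) is a power of two, then \(Q_n\) has \(n/2\) completely independent spanning trees, each of diameter less than \(6n\).
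\end{theorem}

These trees use all but \(n/2\) edges of \(Q_n\). The theorem determines \(f(n)\) when \(n\) is \(2^k\), \(2^k+1\) or \(2^k+2\). We do not determine \(f(n)\) exactly for general \(n\).

Our last result concerns the \emph{Cartesian power} \(H^n\) of a graph \(H\). Its vertex set is \(V(H)^n\), and its edges correspond to moving a single coordinate along an edge of \(H\). If \(H\) has radius \(r(H)\), then \(H^n\) has radius \(n\cdot r(H)\), so its spanning trees have diameter at least \(2n\cdot r(H)-1\). Here \cite{shaw} gives \((\frac1{12}+o(1))n\) trees of diameter \((2+o(1))n\cdot r(H)\).

\begin{theorem}\label{thm:powers}
For every connected graph \(H\) with at least one edge, \(H^n\) has at least \(n/2-O(n^{80/99})\) completely independent spanning trees, each of diameter at most \(2n\cdot r(H)+10\). The implied constant does not depend on \(H\).
\end{theorem}

Completely independent spanning trees were introduced by Hasunuma \cite{hasunuma01}, who conjectured \cite{hasunuma02} that every \(2k\)-connected graph has \(k\) of them. For hypercubes, this would mean equality in \eqref{eq:upper}. P\'eterfalvi \cite{peterfalvi} showed that the conjecture is false, and Pai, Yang, Yao, Tang and Chang \cite{paietal} found hypercubes for which it fails. Theorems \ref{thm:main} and \ref{thm:exact} show that for hypercubes it nevertheless holds asymptotically, and holds exactly in infinitely many dimensions. The survey \cite{survey} describes what is known for other networks.

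The problem is also related to covering codes, since the non-leaves of a spanning tree form a connected dominating set. Kabatyanskii and Panchenko \cite{kp} used Hamming codes over large fields, together with the density of the primes, to find dominating sets of size \((1+o(1))2^n/n\) in \(Q_n\). Griggs \cite{griggs} showed that such a set may be taken to be connected, and \"Osterg\aa rd \cite{ostergard} studied partitions of Hamming spaces into dominating sets.

\section{Overview}

We begin by reducing the problem to one about labellings, and then describe the labellings that we use. The \emph{interior} of a tree is its set of non-leaves. Hasunuma \cite{hasunuma01} proved that spanning trees are completely independent exactly when they are pairwise edge-disjoint and have pairwise disjoint interiors. We use this through the following lemma, which is a form of a criterion of Araki \cite{araki}.

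\begin{lemma}\label{lem:criterion}
Let the vertices of a graph \(G\) be labelled by a set \(F\), and let \(V_\alpha\) be the class of vertices with label \(\alpha\). Suppose that each \(G[V_\alpha]\) has a spanning tree \(S_\alpha\), and that one of the following holds.
\begin{enumerate}
\item[(a)] \(G\) has an orientation in which every vertex has an out-neighbour with each label other than its own.
\item[(b)] Every vertex has at least two neighbours with each label other than its own.
\end{enumerate}
Then \(G\) has completely independent spanning trees \(\{T_\alpha:\alpha\in F\}\), where \(T_\alpha\) is obtained by attaching leaves to the vertices of \(S_\alpha\).
\end{lemma}

\begin{proof}
Given (a), form \(T_\alpha\) from \(S_\alpha\) by joining each vertex outside \(V_\alpha\) to one out-neighbour in \(V_\alpha\). The interior of \(T_\alpha\) lies in \(V_\alpha\), and an edge can belong to \(T_\alpha\) only if its head lies in \(V_\alpha\). So the trees have disjoint interiors and are edge-disjoint.

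Given (b), each component of the bipartite graph between two classes contains a cycle. Orient this cycle cyclically, and direct one edge from every other vertex of the component to a neighbour closer to the cycle. Doing this for all pairs of classes, and orienting the remaining edges arbitrarily, gives (a).
\end{proof}

As in \cite{shaw}, we view \(Q_n\) as an array of rows and columns, label the rows using Hamming codes, and connect the classes through `junction' rows. That construction loses a factor of up to \(2\) because its number of labels is a power of two. It loses a further factor of \(3\) because it uses six directions per label, rather than two, to make room for paths in the junction rows.

We avoid the first loss by following the approach of Kabatyanskii and Panchenko \cite{kp}. The coordinates of a row are split into blocks, a binary Hamming code makes each block behave like one letter from a large alphabet, and the letters are combined using a Hamming code over \(\F_p\). We enlarge the alphabet by a cyclic factor, as in the construction of Blokhuis and Lam \cite{bl}.

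To avoid the second loss, we use a different kind of junction row. We add three spare blocks, so that in every row there are three blocks which do not affect the label. We may move freely in these blocks without leaving our class. The three blocks vary from row to row, so by visiting a sequence of rows we can change every block. Each row satisfies (b) by itself, and the spare blocks take up only \(o(n)\) coordinates.

We carry this out in Section 3. In Section 4, we show that a vertex which is far from the root of its class can reach the root along a shortest path of \(Q_n\), and deduce Theorem \ref{thm:main}. In Section 5 we prove Theorem \ref{thm:exact}. There we have no coordinates to spare, and instead build an orientation satisfying (a) by repeatedly doubling the dimension. Section 6 deals with Cartesian powers.

\section{Almost \(n/2\) spanning trees in \(Q_n\)}

The aim of this section is the following explicit statement.

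\begin{theorem}\label{thm:explicit}
Let \(p\) be a prime, let \(t=2p+2\), and let \(a\geq80t\) be a power of two. If \(n\geq(t+3)a+72t^2\), then \(Q_n\) has \(p^2\lfloor a/p\rfloor\) completely independent spanning trees.
\end{theorem}

\subsection{The blocks}

Put \(m=\lfloor a/p\rfloor\). Our labels are the \(p^2m\) elements of the abelian group
\[F=\F_p^2\times\Z_m.\]
Each of the \(p+1\) lines \(L\) through the origin of \(\F_p^2\) gives a subgroup \(L\times\Z_m\), of order \(pm\leq a\). Let \(A_1,\dots,A_t\) list each of these subgroups twice, with \(A_1\neq A_2\). Then every element of \(F\) lies in \(A_i\) for at least two values of \(i\), and \(A_1+A_2=F\). We write \(\one\) for an all-ones vector.

\begin{claim}\label{clm:blocks}
There are maps \(\varphi_i:Q_a\to A_i\) with \(\varphi_i(\zero)=0\), for \(i\in[t]\), such that the following hold for every \(\bu\in Q_a\) and every \(\gamma\in A_i\setminus\{\varphi_i(\bu)\}\).
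\begin{enumerate}
\item[(i)] Some neighbour \(\bu'\) of \(\bu\) has \(\varphi_i(\bu')=\gamma\).
\item[(ii)] Given any set \(U\) of at least \(a/2+2\) coordinates, we can change \(\bu\) in two coordinates from \(U\) to obtain \(\bu'\) with \(\varphi_i(\bu')=\gamma\).
\item[(iii)] We have \(\varphi_i(\bu+\one)=\varphi_i(\bu)\) if \(i\neq3\), whereas \(\varphi_3(\one)\neq0\).
\end{enumerate}
\end{claim}

\begin{proof}
Index the coordinates of \(Q_a\) by a vector space \(E\) over \(\F_2\) with \(a\) elements. Since \(|A_i|\leq a\), there are surjections \(\pi_i:E\to A_i\) with \(\pi_i(0)=0\); these are just maps of sets. Choose \(e^*\in E\) with \(\pi_3(e^*)\neq0\), and set \(\varphi_i=\pi_i\circ\sigma_i\), where
\[\sigma_i(\bu)=\sum_{e\in E}u_ee\quad(i\neq3),\qquad\sigma_3(\bu)=u_0e^*+\sum_{e\in E}u_ee.\]
Given \(\bu\) and \(\gamma\), there is some \(e\neq0\) with \(\pi_i(\sigma_i(\bu)+e)=\gamma\). Changing coordinate \(e\) gives (i). The set \(U'=U\setminus\{0\}\) has more than \(a/2\) elements, so it meets \(U'+e\). Hence \(e\) is the sum of two distinct elements of \(U'\), which gives (ii). Finally, the elements of \(E\) sum to zero, as \(a\geq4\). So \(\sigma_i(\one)=0\) for \(i\neq3\), and \(\sigma_3(\one)=e^*\), which gives (iii).
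\end{proof}

\subsection{The rows}

Put \(b=n-(t+3)a\geq72t^2\), and write a vertex of \(Q_n\) as
\[\bx=(\bu_1,\dots,\bu_t;\bv_1,\bv_2,\bv_3;\bw),\]
where the \emph{blocks} \(\bu_i\) and \(\bv_i\) lie in \(Q_a\), and \(\bw\in Q_b\). A \emph{row} is obtained by fixing \(\bw\), and a \emph{column} by fixing all the blocks.

We give each \(\bw\), and its row, a \emph{type} in \(J=\{0\}\cup\{3,\dots,t\}\). Take a vector space \(E'\) over \(\F_2\) with \(t\leq|E'|<2t\), a surjection \(\pi:E'\to J\), and a list \(g_1,\dots,g_b\) in which every element of \(E'\) appears at least \(36t\) times. The type of \(\bw\) is \(\pi(\sum_iw_ig_i)\). Then
\begin{equation}\label{eq:types}
\text{every \(\bw\in Q_b\) has at least \(36t\) neighbours of each type.}
\end{equation}

Rows of type \(0\) are \emph{standard rows}. In these, the label of \(\bx\) is
\[\ell_0(\bx)=\sum_{i=1}^t\varphi_i(\bu_i).\]
Rows of type \(j\geq3\) are \emph{junction rows}. In these, \(\bv_1,\bv_2,\bv_3\) stand in for \(\bu_1,\bu_2,\bu_j\), and the label of \(\bx\) is
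\[\ell_j(\bx)=\varphi_1(\bv_1)+\varphi_2(\bv_2)+\varphi_j(\bv_3)+\sum_{i\notin\{1,2,j\}}\varphi_i(\bu_i).\]
In each row, we call the three blocks which do not appear in the label \emph{idle}.

\begin{claim}\label{clm:two}
Every vertex has at least two neighbours with each label other than its own.
\end{claim}

\begin{proof}
Let \(\bx\) have label \(\alpha\), and let \(\beta\neq\alpha\). There are at least two indices \(i\) with \(\beta-\alpha\in A_i\). For each of them, one block contributes to the label of \(\bx\) through \(\varphi_i\). By Claim \ref{clm:blocks}(i), a single step in that block adds \(\beta-\alpha\) to its contribution. Different indices correspond to different blocks, and so give different neighbours.
\end{proof}

\subsection{Connecting the classes}

Fix \(\alpha\in F\), and write \(\alpha=\alpha_1+\alpha_2\) with \(\alpha_i\in A_i\). By Claim \ref{clm:blocks}(i), there are \(\br_1,\br_2\in Q_a\), each with at most one non-zero coordinate, such that \(\varphi_i(\br_i)=\alpha_i\). The \emph{root} of the class \(V_\alpha\) is
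\[\br=(\br_1,\br_2,\zero,\dots,\zero;\br_1,\br_2,\zero;\zero).\]
We have \(\ell_j(\br)=\alpha\) for every \(j\in J\), so the whole column through \(\br\) lies in \(V_\alpha\).

We walk to \(\br\) using three kinds of move, each of which preserves the label at every step.
\begin{itemize}
\item An \emph{adjustment} takes at most two steps in an idle block, after which a chosen \(\varphi_i\) takes a chosen value in \(A_i\) on that block. Claim \ref{clm:blocks} provides such moves.
\item A \emph{switch} is a single step in \(\bw\), from a row of type \(i\) to a row of a chosen type \(j\). We only make it from a vertex at which \(\ell_i=\ell_j\). Such a step exists by \eqref{eq:types}.
\item A \emph{sweep} moves an idle block along a shortest path to its value in \(\br\). Once we are in the column through \(\br\), we may also sweep \(\bw\) in this way.
\end{itemize}
Call a vertex \emph{\(j\)-balanced} if
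\[\varphi_1(\bu_1)=\varphi_1(\bv_1),\qquad\varphi_2(\bu_2)=\varphi_2(\bv_2),\qquad\varphi_j(\bu_j)=\varphi_j(\bv_3).\]
At such a vertex \(\ell_0=\ell_j\), so we may switch between types \(0\) and \(j\).

\begin{claim}\label{clm:walk}
From every \(\bx\in V_\alpha\), there is a walk to \(\br\) made of these moves, in which the adjustments and switches take fewer than \(12t\) steps in total, and no block is changed again after it is swept. The only sweep of \(\bw\) is the final move. Each adjustment and switch may be carried out in any way that achieves its chosen value or type.
\end{claim}

\begin{proof}
If \(\bx\) lies in a junction row, of type \(j\), we adjust \(\bu_1,\bu_2,\bu_j\) to reach a \(j\)-balanced vertex, and then switch to a standard row. This takes at most \(7\) steps.

Next we perform one round for each \(j=3,\dots,t\) in turn. Round \(j\) begins in a standard row, with \(\bu_i=\zero\) for \(3\leq i<j\), and runs as follows.
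\begin{enumerate}
\item Adjust \(\bv_1,\bv_2,\bv_3\) to reach a \(j\)-balanced vertex, and switch to a row of type \(j\). The idle blocks are now \(\bu_1,\bu_2,\bu_j\). Put \(\gamma=\varphi_1(\bv_1)+\varphi_2(\bv_2)+\varphi_j(\bv_3)\).
\item Sweep \(\bu_j\) to \(\zero\).
\item If \(j<t\), write \(\gamma=\gamma_1+\gamma_2\) with \(\gamma_i\in A_i\), and adjust \(\bu_1,\bu_2\) so that \(\varphi_i(\bu_i)=\gamma_i\). If \(j=t\), then all other contributions to the label are zero, so \(\gamma=\alpha\). In this case, sweep \(\bu_1,\bu_2\) to \(\br_1,\br_2\) instead.
\item In both cases we now have \(\varphi_1(\bu_1)+\varphi_2(\bu_2)+\varphi_j(\bu_j)=\gamma\), so \(\ell_0=\ell_j\). Switch to a standard row.
\end{enumerate}
After round \(t\), every \(\bu_i\) has its value in \(\br\). We sweep \(\bv_1,\bv_2,\bv_3\), which brings us to the column through \(\br\), and then sweep \(\bw\).

Each round has at most five adjustments and two switches. So the adjustments and switches take at most \(7+12(t-2)<12t\) steps altogether. The remaining assertions can be read off from the description of the walk.
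\end{proof}

Every class therefore induces a connected subgraph. Theorem \ref{thm:explicit} now follows from Claim \ref{clm:two} and Lemma \ref{lem:criterion}.

\section{Minimising the diameters}

We keep the notation of Section 3. The walks above make detours of total length \(O(t)\). These matter only for vertices near the antipode of the root, and for those vertices almost every direction leads towards the root.

\begin{claim}\label{clm:depth}
Every \(\bx\in V_\alpha\) is joined to \(\br\) by a walk in \(V_\alpha\) of length at most \(n-1\).
\end{claim}

\begin{proof}
Let \(d\) be the distance from \(\bx\) to \(\br\) in \(Q_n\). By Claim \ref{clm:blocks}(iii), the antipode \(\br+\one\) has label \(\alpha+\varphi_3(\one)\neq\alpha\), whatever the type of its row. Hence \(d\leq n-1\).

The length of a walk from \(\bx\) to \(\br\) is \(d\) plus twice the number of steps which move away from \(\br\). No step of a sweep does so, and thus the walk in Claim \ref{clm:walk} has length less than \(d+24t\). This is enough if \(\bx\) agrees with \(\br\) in at least \(24t\) coordinates.

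Suppose instead that they agree in fewer than \(24t\) coordinates. When we come to adjust a block, it has not been swept, so fewer than \(12t\) steps have been taken in it. It therefore agrees with \(\br\) in fewer than \(36t\) coordinates. As \(a-36t\geq a/2+2\), Claim \ref{clm:blocks}(ii) lets us make the adjustment using only coordinates which disagree with \(\br\). In the same way, whenever we come to switch, \(\bw\) agrees with \(\br\) in fewer than \(36t\) coordinates. By \eqref{eq:types}, we can make the switch in a coordinate which disagrees. With these choices every step moves towards \(\br\), and the walk has length \(d\leq n-1\).
\end{proof}

\begin{claim}\label{clm:diameter}
Under the hypotheses of Theorem \ref{thm:explicit}, the hypercube \(Q_{n+1}\) has \(p^2\lfloor a/p\rfloor\) completely independent spanning trees of diameter exactly \(2(n+1)-1\).
\end{claim}

\begin{proof}
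In Lemma \ref{lem:criterion}, take \(S_\alpha\) to be a breadth-first search tree of \(Q_n[V_\alpha]\) from its root. By Claim \ref{clm:depth}, every vertex of \(T_\alpha\) is within distance \(n\) of the root. We now use a standard doubling step, as in \cite{paichang}. Place a copy of \(T_\alpha\) in each half of \(Q_{n+1}=Q_n\times Q_1\), and join the two copies of its root. The resulting trees are edge-disjoint, and their interiors lie in the disjoint sets \(V_\alpha\times\F_2\). Their diameters are at most \(2n+1\), which is the least possible in \(Q_{n+1}\).
\end{proof}

It remains to choose \(p\) and \(a\). We use the theorem of Baker, Harman and Pintz \cite{bhp} that, for all sufficiently large \(y\), the interval \([y-y^{21/40},y]\) contains a prime.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that \(n\) is large. Put \(N=n^{80/99}\), let \(a\) be the power of two with \(n^{59/99}\leq a<2n^{59/99}\), and set
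\[y=\frac{n-73N}{2a}=\Theta(n^{40/99}).\]
Choose a prime \(p\in[y-y^{21/40},y]\). Then \(t=2p+2\leq n^{40/99}+2\), so \(a\geq80t\) and
\[(t+3)a+72t^2=2pa+5a+72t^2\leq n-73N+(72+o(1))N\leq n-1.\]
So Claim \ref{clm:diameter} applies with \(n-1\) in place of \(n\). The number of trees it gives is
\[p^2\lfloor a/p\rfloor\geq pa-p^2\geq ya-y^{21/40}a-y^2=\frac n2-O(N).\qedhere\]
\end{proof}

With the prime number theorem in place of \cite{bhp}, the same proof gives \((\frac12-o(1))n\) trees.

\section{Exactly \(n/2\) trees when \(n\) is a power of two}

We prove Theorem \ref{thm:exact} by induction, for which we need a stronger statement. Let \(n\) be a multiple of \(4\). A \emph{scheme} on \(Q_n\) is a labelling with \(n/2\) labels, together with an orientation, which has the following properties.
\begin{enumerate}
\item[(S1)] Every vertex has exactly one out-neighbour with each label, including its own. We call the out-neighbour with its own label its \emph{successor}.
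\item[(S2)] Each class \(V_\alpha\) contains a directed cycle \(C_\alpha=(\by_s)_{s\in\Z_{2n}}\), which is reached from every vertex of \(V_\alpha\) by passing to the successor at most \(2n-8\) times.
\item[(S3)] For each \(\alpha\), the directions of \(Q_n\) can be numbered by \(\Z_n\) so that, for all \(s\), we have \(\by_s=\by_{s-1}+\be_s\), and the edges directed into \(\by_s\) are those in the directions \(s-j\) with \(j\equiv0,1\pmod4\).
\end{enumerate}
Throughout this section, indices of coordinates and directions are read modulo \(n\).

A scheme gives the trees that we want. By (S2), the edges from the vertices of \(V_\alpha\) to their successors form a connected graph whose only cycle is \(C_\alpha\). Deleting one edge of \(C_\alpha\) leaves a tree \(S_\alpha\) of diameter at most \(2(2n-8)+2n-1\). By (S1) and Lemma \ref{lem:criterion}, we obtain \(n/2\) completely independent spanning trees of diameter at most \(6n-15\). So it is enough to find a scheme on \(Q_4\), and to turn a scheme on \(Q_n\) into one on \(Q_{2n}\).

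\subsection{The base case}

The two cycles below partition \(Q_4\), and we take them as our classes. Directions are numbered \(1,2,3,4\) from left to right.
\[
\begin{array}{c|cccccccc}
s&0&1&2&3&4&5&6&7\\\hline
C_0&0000&1000&1100&1110&1111&0111&0011&0001\\
C_1&1010&0010&0110&0100&0101&1101&1001&1011
\end{array}
\]
From a vertex in position \(s\), direct outwards the edges in directions \(s+1\) and \(s+2\). The first leads to position \(s+1\) of the same cycle, where the outward directions are \(s+2\) and \(s+3\). The second leads to the other cycle, at a position congruent to \(s+3\) modulo \(4\), where the outward directions are \(s\) and \(s+1\). So no edge is directed twice, and all \(32\) edges are directed. Properties (S1)--(S3) follow.

\subsection{A linear recurrence}

The doubling step uses the following linear forms on \(\F_2^n\). For \(s\in\Z\), put
\[
\lambda_s(\bx)=\sum_{i\in\Z_n}x_i+
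\begin{cases}
x_{s+1}+x_{s+2}&\text{if }s\equiv0,1\pmod4,\\
x_{s-2}+x_{s-3}&\text{if }s\equiv2,3\pmod4.
\end{cases}
\]
Thus \(\lambda_s\) is the sum of all but two consecutive coordinates, and it includes \(x_{s-j}\) whenever \(j\equiv0,1\pmod4\). Let \(\bz=(1,0,1,0,\dots,1,0)\). Since \(4\) divides \(n\), we have
\begin{equation}\label{eq:forms}
\lambda_s(\one)=0\quad\text{and}\quad\lambda_s(\bz)=1\quad\text{for all }s.
\end{equation}

\begin{claim}\label{clm:recurrence}
Let \((\bu^{(s)})_{s\geq s_0}\) be vectors in \(\F_2^n\) with \(\lambda_s(\bu^{(s)})=0\) for all \(s\geq s_0\). Suppose that for each \(s>s_0\), the vectors \(\bu^{(s-1)}\) and \(\bu^{(s)}\) differ at most in coordinate \(s\). Then \(\bu^{(s_0+2n)}\) is \(\zero\) or \(\one\).
\end{claim}

\begin{proof}
The coordinates are overwritten in cyclic order. So there is a sequence of bits \((\xi_i)_{i>s_0-n}\), indexed by integers, such that \(u^{(s)}_i=\xi_i\) whenever \(s\geq s_0\) and \(s-n<i\leq s\). Put \(\delta_i=\xi_i+\xi_{i-1}\).

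Let \(s\geq s_0\) with \(s\equiv0,1\pmod4\), and write
\[D_s=\sum_{i=s-n+3}^{s-2}\xi_i=\sum_{j=1}^{n/4-1}(\delta_{s-4j}+\delta_{s-4j+2}),\]
where both sums are empty if \(n=4\). The sum \(\lambda_s(\bu^{(s)})\) omits \(\xi_{s-n+1}\) and \(\xi_{s-n+2}\), so it equals \(D_s+\delta_s\). The sum \(\lambda_{s+2}(\bu^{(s+2)})\) omits \(\xi_{s-1}\) and \(\xi_s\), so it equals \(D_s+\delta_{s+2}\). Both vanish, and hence
\begin{equation}\label{eq:pairs}
\delta_s=\delta_{s+2}=D_s.
\end{equation}
If moreover \(s\geq s_0+n-4\), then \eqref{eq:pairs} also holds with \(s-4j\) in place of \(s\), for \(1\leq j\leq n/4-1\). Every bracket in \(D_s\) is then zero, so \(\delta_s=\delta_{s+2}=0\). It follows that \(\delta_i=0\) for all \(i\geq s_0+n-2\). In particular, the bits \(\xi_i\) with \(s_0+n<i\leq s_0+2n\) are all equal, and these are the coordinates of \(\bu^{(s_0+2n)}\).
\end{proof}

\subsection{Doubling the dimension}

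The next step resembles Vasil'ev's doubling construction for perfect codes \cite{vasilev}, in that each class is split in two by a parity check. Our parity check need only involve the inward directions at each vertex. We use the freedom in the outward directions to keep the classes connected.

\begin{claim}\label{clm:double}
If \(Q_n\) has a scheme, then so does \(Q_{2n}\).
\end{claim}

\begin{proof}
For \(\bx,\by\in\F_2^n\), write \([\by,\bx]\) for the vertex \((\bx,\bx+\by)\) of \(Q_{2n}\). Its neighbours are \([\by+\be_i,\bx+\be_i]\) and \([\by+\be_i,\bx]\), as \(i\) ranges over the directions of \(Q_n\). We call the directions of these two edges \(i\) and \(i'\), and orient both of them as the edge between \(\by\) and \(\by+\be_i\) is oriented.

For each \(\by\in Q_n\), we will choose an affine function \(h_\by:\F_2^n\to\F_2\) such that
\begin{equation}\label{eq:inward}
\text{\(x_i\) has coefficient \(1\) in \(h_\by(\bx)\) whenever \(i\) is an inward direction at \(\by\).}
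\end{equation}
If \(\by\) has label \(\alpha\), we give \([\by,\bx]\) the label \((\alpha,h_\by(\bx))\). Any such choice satisfies (S1). Indeed, let \(\by'=\by+\be_i\) be the out-neighbour of \(\by\) with label \(\beta\). Then \(i\) is an inward direction at \(\by'\), so the out-neighbours \([\by',\bx+\be_i]\) and \([\by',\bx]\) of \([\by,\bx]\) have labels \((\beta,0)\) and \((\beta,1)\) in some order.

If \(\by\) is on none of the cycles \(C_\alpha\), take \(h_\by(\bx)=\sum_ix_i\). Now fix \(\alpha\), write \(C_\alpha=(\by_s)\), and number the directions as in (S3). Define \(\bx^{(s)}\in\F_2^n\) for \(s\in\Z\) by \(\bx^{(0)}=\zero\) and
\[
\bx^{(s)}=
\begin{cases}
\bx^{(s-1)}+\be_s&\text{if }s\equiv1,\dots,n\pmod{2n},\\
\bx^{(s-1)}&\text{otherwise.}
\end{cases}
\]
Then \(\bx^{(s+2n)}=\bx^{(s)}+\one\). We set
\[h_{\by_s}(\bx)=\lambda_s(\bx+\bx^{(s)}).\]
This depends only on \(s\) modulo \(2n\), by \eqref{eq:forms}, and it satisfies \eqref{eq:inward}, by (S3).

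Let \(\varepsilon\in\F_2\). By \eqref{eq:forms}, the vertices
\[[\by_s,\bx^{(s)}+\varepsilon\bz],\qquad s\in\Z_{4n},\]
all have label \((\alpha,\varepsilon)\). They form a directed cycle, which we take as \(C_{(\alpha,\varepsilon)}\). This cycle runs twice through the directions \(1,\dots,n,1',\dots,n'\), and we number these as \(1,\dots,2n\) in that order. A direction of \(Q_{2n}\) is inward at \([\by,\bx]\) exactly when its residue modulo \(n\) is inward at \(\by\). As \(4\) divides \(n\), property (S3) is inherited.

To check (S2), start at any vertex with label \((\alpha,\varepsilon)\), and repeatedly pass to the successor. The first entry of \([\by,\bx]\) then follows successors in \(Q_n\), so it reaches some \(\by_{s_0}\) within \(2n-8\) steps. From this point on, write the vertices visited as
\[[\by_s,\bx^{(s)}+\varepsilon\bz+\bu^{(s)}],\qquad s\geq s_0.\]
They have label \((\alpha,\varepsilon)\), so \(\lambda_s(\bu^{(s)})=0\). Consecutive ones are adjacent, so \(\bu^{(s-1)}\) and \(\bu^{(s)}\) differ at most in coordinate \(s\). By Claim \ref{clm:recurrence}, for \(s=s_0+2n\) we have \(\bu^{(s)}=\zero\) or \(\bu^{(s)}=\one\). We are then at position \(s\) or \(s+2n\), respectively, of \(C_{(\alpha,\varepsilon)}\). This has taken at most \(4n-8\) steps, as required.
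\end{proof}

This completes the proof of Theorem \ref{thm:exact}. Combining it with the obstruction from \cite{bmk} gives the following.

\begin{corollary}
Let \(n\geq4\) be even, and not an even pseudoprime. Then \(f(n)=n/2\) if and only if \(n\) is a power of two. Moreover, for every \(k\geq2\),
\[f(2^k)=f(2^k+1)=f(2^k+2)=2^{k-1}.\]
\end{corollary}

\begin{proof}
We first recall the argument of \cite[Theorem 3.1]{bmk}. Suppose that \(n=2q\), and that \(Q_n\) has \(q\) completely independent spanning trees. Let \(X\) be one side of the bipartition of \(Q_n\). In each tree, the degrees of the vertices of \(X\) sum to \(2^n-1\), and no degree exceeds \(n-(q-1)=q+1\). So each tree has at least \((2^{n-1}-1)/q\) interior vertices in \(X\), while some tree has at most \(2^{n-1}/q\). Hence \(q\) divides \(2^{n-1}\) or \(2^{n-1}-1\). With Theorem \ref{thm:exact}, this proves the first statement.

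The doubling step in Claim \ref{clm:diameter}, applied at any interior vertex of each tree, shows that \(f\) is non-decreasing. By \eqref{eq:upper} and Theorem \ref{thm:exact}, it remains only to rule out \(q=2^{k-1}+1\) trees when \(n=2q\). This \(q\) is odd and at least \(3\), so it does not divide \(2^{n-1}\). Also \(2^{k-1}\equiv-1\pmod q\), so \(2\) has even order modulo \(q\). As \(n-1\) is odd, \(q\) does not divide \(2^{n-1}-1\) either.
\end{proof}

\section{Extending to Cartesian powers}

Theorem \ref{thm:powers} follows from the next result, on choosing \(p\) and \(a\) as in the proof of Theorem \ref{thm:main}.

\begin{theorem}
Let \(H\) be a connected graph with at least one edge, and let \(p,t,a,n\) be as in Theorem \ref{thm:explicit}. Then \(H^n\) has \(p^2\lfloor a/p\rfloor\) completely independent spanning trees of diameter at most \(2n\cdot r(H)+10\).
\end{theorem}

\begin{proof}
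Put \(R=r(H)\geq1\). Let \(T\) be a breadth-first search tree of \(H\) from a central vertex \(z\), so that every vertex is within distance \(R\) of \(z\) in \(T\). We work in the spanning subgraph \(T^n\) of \(H^n\). As in \cite{shaw}, we use the proper colouring \(c:V(T)\to\F_2\) with \(c(z)=0\). We apply \(c\) to each coordinate, and give \(\bx\in T^n\) the label that \(c(\bx)\in Q_n\) received in Section 3. Types and idle blocks are carried over in the same way.

Any coordinate of \(\bx\) can be moved along an edge of \(T\), and every such step changes exactly the corresponding coordinate of \(c(\bx)\). So Claim \ref{clm:two} holds in \(T^n\). Likewise, any adjustment or switch from \(c(\bx)\) can be made from \(\bx\), with a free choice of edge of \(T\) in each coordinate that it uses.

Fix a label \(\alpha\), with root \(\br\in Q_n\), and fix a neighbour \(z'\) of \(z\) in \(T\). Obtain \(\br^*\in T^n\) from \(\br\) by replacing each \(0\) by \(z\) and each \(1\) by \(z'\). Then \(c(\br^*)=\br\), and at most four coordinates of \(\br^*\) equal \(z'\). A sweep now moves a block, or \(\bw\), along a shortest path to its value in \(\br^*\). With this definition, the proof of Claim \ref{clm:walk} gives a walk to \(\br^*\), within its class, from any \(\bx\) with label \(\alpha\).

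Let \(d\) be the distance from \(\bx\) to \(\br^*\) in \(T^n\). If they agree in at least \(24t\) coordinates, then \(d\leq(n-24t)R+4\), and the walk has length less than \(d+24t\leq nR+4\). Otherwise, the count in the proof of Claim \ref{clm:depth} lets us make every adjustment and switch in coordinates which currently disagree with \(\br^*\). We move each such coordinate towards its value in \(\br^*\), and the walk then has length \(d\leq nR+4\).

Now apply Lemma \ref{lem:criterion}, taking \(S_\alpha\) to be a breadth-first search tree of its class from \(\br^*\). Every vertex of \(T_\alpha\) is within distance \(nR+5\) of \(\br^*\), which gives the stated diameter.
\end{proof}

\section{Further questions}

We now know \(f(n)\) asymptotically for all \(n\), and exactly along three infinite sequences. The error term in Theorem \ref{thm:main} comes from balancing gaps between primes against losses of order \(p^2\), and we see no reason for it to be sharp. The natural target is the following.

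\begin{question}
Is \(f(n)\geq\lfloor(n-1)/2\rfloor\) for all sufficiently large \(n\)?
\end{question}

A positive answer would determine \(f(n)\) for all large \(n\) other than the even pseudoprimes. We do not even know whether \(n/2-f(n)\) is bounded. Nor do we know whether the trees in Theorem \ref{thm:exact} can be taken to have diameter \((2+o(1))n\).

The case \(H=K_2\) shows that no constant larger than \(\frac12\) works for every \(H\) in Theorem \ref{thm:powers}. Particular graphs can do better: \(C_4^n=Q_{2n}\) has \((1-o(1))n\) completely independent spanning trees, by Theorem \ref{thm:main}. For regular graphs, counting edges suggests what the answer might be.

\begin{question}
If \(H\) is connected and \(d\)-regular, does \(H^n\) have \((\frac d2-o(1))n\) completely independent spanning trees?
\end{question}

\end{document}
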